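\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\erf}{\operatorname{erf}}

\begin{document}

\title{Coherent states on the circle: sharp inequalities extending the resolution of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian coherent states over the phase space $\Z\times S^1$ for a circle of any radius $R$. Their resolution of unity fixes the first moment of the Husimi function. We extend it to sharp bounds for the moments of every order $q>1$ and for the Wehrl entropy, valid in explicit ranges of $R$. The optimal states are the momentum eigenstates. The critical radius at which they cease to be optimal is found exactly for $q=2$ and asymptotically for large $q$. In contrast with Lieb's theorem on the line, the coherent states themselves are not optimal for any radius. We also show that their overlaps have zeros, and prove sharp bounds for the theta-function coherent states.
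\end{abstract}

\section{Introduction}

Coherent states assign to each quantum state a probability density on phase space, the Husimi function. On the circle, G. Chadzitaskos, P. Luft and J. Tolar \cite{CLT1,CLT2} generated such states from a truncated Gaussian by Weyl operators labeled by $\Z\times S^1$. They proved the resolution of unity and inferred from plots that the overlaps never vanish. J.-P. Gazeau and R. Murenzi \cite{GM} treated the resolution of unity for general vacuum vectors. Another family, built from the wrapped Gaussian and labeled by $\R\times S^1$, goes back to S. De Bi\`evre and J. A. Gonz\'alez (see \cite{GdO}) and to K. Kowalski, J. Rembieli\'nski and L. C. Papaloucas \cite{KRP}.

On the line the resolution of unity is only the first of a family of sharp statements. E. H. Lieb \cite{Lieb} proved that the integral $M_q$ of the $q$-th power of the Husimi function is at most $1/q$ for $q\ge1$, and that the Wehrl entropy $S$ is at least $1$. Coherent states attain both bounds. Analogous theorems hold on the sphere \cite{LS} and on the hyperbolic plane \cite{Kul}.

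Much less is known on the circle. There the theorems of E. I. Zelenov \cite{Zel} and F. Nicola \cite{Nic} for abelian groups give $M_q\le1$ and $S\ge0$, which are attained only if the vacuum is a momentum eigenstate. Closest to our subject is the recent work of N. Fabre \cite{Fab}, who compared $M_q$ and $S$ for several particular states, using the wrapped Gaussian as vacuum. We know of no sharp bound over all states for either Gaussian vacuum.

We prove such bounds here. Put $\lambda=R^2$. For the truncated Gaussian, the momentum eigenstates
\begin{itemize}
\item maximize $M_2$ if and only if $\lambda\le\lambda_c$, where $\lambda_c\in(1/2,2/3)$ is the unique root of an explicit equation (Theorem \ref{t1});
\item minimize $S$ for $\lambda\le1/10$, and maximize $M_q$ for all $q>1$ and $\lambda\le1/(10\sqrt q)$, the critical value of $\lambda$ being asymptotic to $1/\sqrt{2q}$ (Theorem \ref{t2}).
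\end{itemize}
Theorems \ref{t3}, \ref{t4} and \ref{t6} hold for every radius, including the unit circle of \cite{CLT1}. They disprove the non-orthogonality, disprove the literal analogue of Lieb's theorem, and bound $\sup M_2$ from both sides. Theorem \ref{t5} treats the wrapped Gaussian.

\section{Position, momentum and Weyl operators on the circle}

We work in $L^2(S^1,d\varphi)$. The momentum $\hat P=-i\,d/d\varphi$ has the eigenvectors $e_n=e^{in\varphi}/\sqrt{2\pi}$. A vector $\psi$ is identified with its coefficients $\psi_n=\langle e_n|\psi\rangle$, and we write $p_n=|\psi_n|^2$. Position enters through the multiplication operator $e^{i\hat Q}$. The Weyl operators are
\[
 \hat W(m,\alpha)=e^{im\hat Q}e^{-i\alpha\hat P},\qquad
 [\hat W(m,\alpha)\psi](\varphi)=e^{im\varphi}\psi(\varphi-\alpha),
\]
with arguments taken modulo $2\pi$. On $\Z\times S^1$ we use the measure $\int d\mu=\sum_m\int d\alpha/2\pi$.

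We shall need the sharp Sobolev inequality on the circle \cite{Bec}. With norms taken for $d\alpha/2\pi$, it states that
\begin{equation}\label{sob}
 \|f\|_{2q}^2\le\|f\|_2^2+(2q-2)\|f'\|_2^2,\qquad q\ge1 .
\end{equation}
Its limit $q\to1$ is the logarithmic Sobolev inequality
\begin{equation}\label{lsi}
 \int|f|^2\log|f|^2\,\frac{d\alpha}{2\pi}\le2\|f'\|_2^2,\qquad\|f\|_2=1 .
\end{equation}

\section{Construction of coherent states for an arbitrary radius}

On a circle of radius $R=\sqrt\lambda$, the vacuum of \cite{CLT1} is the standard Gaussian in the arc length $R\varphi$. Let $G(x)=e^{-\lambda x^2/2}$, let $u$ be its restriction to $[-\pi,\pi)$ continued periodically, and put
\[
 g=u/\|u\|,\qquad |m,\alpha\rangle=\hat W(m,\alpha)g .
\]
The coefficients $g_n$ are real and even. For any sequence $h\in\ell^2(\Z)$ define
\[
 V_h\psi(m,\alpha)=\sum_nh_n\psi_{n+m}e^{in\alpha},\qquad
 M_q(h,\psi)=\int|V_h\psi|^{2q}d\mu .
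\]
Then $\langle m,\alpha|\psi\rangle=V_g\psi(m,\alpha)$. For a unit vector $\psi$ the Husimi function is $|V_g\psi|^2$. Its moments and its Wehrl entropy are
\[
 M_q(\psi)=M_q(g,\psi),\qquad S(\psi)=-\int|V_g\psi|^2\log|V_g\psi|^2d\mu .
\]

The following estimates of the vacuum will be used throughout. Put
\[
 u_n=\int_{-\pi}^{\pi}u\cos n\varphi\,d\varphi,\qquad r_n=\frac{u_n}{u_0}=\frac{g_n}{g_0},\qquad
 \gamma_n=e^{-n^2/2\lambda},\qquad s=\frac{\lambda\pi^2}2 .
\]

\begin{lemma}\label{l1}
\begin{enumerate}
\item[(i)] $r_n=c_n/(1-\varepsilon_0)$, where $c_n=\gamma_n-(-1)^n\varepsilon_n$ and
$|\varepsilon_n|\le\varepsilon_0=1-\erf\sqrt s\le e^{-s}/\sqrt{\pi s}$. If $\lambda\pi^2\ge1$, then $\varepsilon_n\ge0$.
\item[(ii)] If $\lambda\le2/\pi^2$, then $|r_n|\le\lambda/(n^2-\lambda)$ for $n\ne0$. Also $r_1=\lambda+O(\lambda^2)$ as $\lambda\to0$.
\item[(iii)] If $\lambda\le2/3$, then $0<r_1<1/2$ and $|r_n|\le1/(4n^2)$ for $n\ge2$. If $\lambda\le1/2$, then $r_1<0.411$.
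\item[(iv)] $2\lambda\,dr_n/d\lambda=n^2r_n/\lambda-\nu\,(r_n-(-1)^n)$, where $\nu=2\pi e^{-s}/u_0\le e^{-2s/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Subtracting the two tails from the Fourier integral of $G$ gives $u_n=\sqrt{2\pi/\lambda}\,c_n$, with
\[
 \varepsilon_n=\sqrt{2\lambda/\pi}\;T_n,\qquad T_n=\int_0^\infty G(\pi+v)\cos nv\,dv .
\]
If $\lambda\pi^2\ge1$, then $G$ is convex on $[\pi,\infty)$. Two integrations by parts give, for $n\neq0$,
\begin{equation}\label{Tn}
 0\le n^2T_n=\int_0^\infty G''(\pi+v)(1-\cos nv)\,dv\le2\pi\lambda e^{-s}.
\end{equation}

(ii) The function $\cos n\varphi-(-1)^n$ vanishes at $\pm\pi$ together with its derivative. Hence
\[
 n^2u_n=\lambda\int_{-\pi}^{\pi}(1-\lambda\varphi^2)\,u\,(\cos n\varphi-(-1)^n)\,d\varphi .
\]
Since $|1-\lambda\varphi^2|\le1$, we get $n^2|r_n|\le\lambda(1+|r_n|)$. The same identity gives the expansion of $r_1$.

(iv) On $(-\pi,\pi)$ we have $\partial_\lambda u=-(u''+\lambda u)/2\lambda^2$. Integration by parts yields $2\lambda\,du_n/d\lambda=n^2u_n/\lambda-u_n+2\pi e^{-s}(-1)^n$, and the formula follows. Jensen's inequality gives $u_0\ge2\pi e^{-s/3}$.

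(iii) The number $r_1$ is the mean of $\cos\varphi$ for the density $u/u_0$. Its $\lambda$-derivative is $-\frac12\mathrm{Cov}(\varphi^2,\cos\varphi)>0$. So it suffices to use $r_1\le(\gamma_1+\varepsilon_0)/(1-\varepsilon_0)$ at $\lambda=1/2$, where $\varepsilon_0<0.0305$, and at $\lambda=2/3$, where $\varepsilon_0<0.0116$.

For $n\ge2$ and $\lambda\le2/\pi^2$, apply (ii). For $2/\pi^2\le\lambda\le2/3$ write $r_n=\gamma_n/\erf\sqrt s-(-1)^n\tau_n$. Here $\erf\sqrt s>0.84$, and by (\ref{Tn})
\[
 0\le n^2\tau_n\le2\lambda\nu\le\frac{4s}{\pi^2}e^{-2s/3}\le\frac6{e\pi^2}<0.224 .
\]
For $n=2$ the two terms of $r_n$ have opposite signs, and each is smaller than $1/16$ in modulus. For $n\ge3$ we have $n^2\gamma_n/0.84\le9e^{-27/4}/0.84<0.013$.
\end{proof}

\section{Properties of the coherent states on $L^2(S^1,d\varphi)$}

We begin with the resolution of unity. Parseval's identity and the Cauchy--Schwarz inequality give
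\begin{equation}\label{basic}
 \|V_h\psi\|_2=\|h\|\,\|\psi\|,\qquad \|V_h\psi\|_{2q}\le\|h\|\,\|\psi\|\quad(1\le q\le\infty).
\end{equation}
The first formula is the identity $\sum_m\int|m,\alpha\rangle\langle m,\alpha|\,d\alpha=2\pi\hat I$ of \cite{CLT1}. It is the case $q=1$ of the inequality
\begin{equation}\label{main}
 \sum_{m\in\Z}\int_{S^1}|\langle m,\alpha|\psi\rangle|^{2q}\,d\alpha\le2\pi\sum_{n\in\Z}|g_n|^{2q}
 \qquad\text{for all unit vectors }\psi .
\end{equation}
Every momentum eigenstate gives equality, so (\ref{main}) is sharp whenever it holds. By convexity it then holds for mixed states as well.

\begin{theorem}\label{t1}
The function $\lambda\mapsto\sum_ng_n^2\,(g_n^2-2g_{n+1}^2-g_{n-1}g_{n+1})$ has exactly one zero $\lambda_c$ in $(0,\infty)$, and $1/2<\lambda_c<2/3$. For $q=2$, inequality (\ref{main}) holds if and only if $\lambda\le\lambda_c$. In that case only momentum eigenstates give equality.
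\end{theorem}

The proof rests on a criterion that is not tied to the Gaussian. Put
\[
 B_\psi(k,l)=\sum_n\psi_n\overline{\psi_{n+k}}\,\overline{\psi_{n+l}}\,\psi_{n+k+l},\qquad b_{kl}=\operatorname{Re}B_\psi(k,l).
\]
The array $B_\psi$ is symmetric, and reversing the sign of one index conjugates it. Expanding the fourth power gives
\begin{equation}\label{quartic}
 M_2(h,\psi)=\sum_{k,l}B_h(k,l)B_\psi(k,l),\qquad\|\psi\|^4=\sum_kb_{k0}.
\end{equation}
Moreover
\begin{equation}\label{pos}
 \sum_lB_\psi(k,l)e^{il\alpha}=\Big|\sum_n\overline{\psi_n}\psi_{n+k}e^{in\alpha}\Big|^2\ge0 .
\end{equation}
The symmetry of $B_\psi$ is the self-reciprocity of the squared ambiguity function, known from radar theory \cite{Sus}. We combine it with (\ref{pos}) in the manner of Delsarte's linear programming bounds \cite{Del}.

\begin{lemma}\label{l2}
Let $w_{kl}$ be real, symmetric and even in each index, with $\sup_k\sum_l|w_{kl}|<\infty$ and $w_k(\alpha):=\sum_lw_{kl}e^{il\alpha}\ge0$. Let $M$ be a continuous functional on $\ell^2$, equal to $\sum w_{kl}B_\psi(k,l)$ for finitely supported $\psi$. Put
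\[
 \Delta=w_{00}-2w_{10}-|w_{11}|,\qquad
 \delta=\inf_{k\ge2}\big(w_{00}-2|w_{11}|-3w_{k0}-\max_\alpha w_k(\alpha)\big).
\]
Then
\begin{equation}\label{deficit}
 D(\psi):=w_{00}\|\psi\|^4-M(\psi)\ge2\Delta\,b_{10}+2\delta\sum_{k\ge2}b_{k0}.
\end{equation}
If $\Delta<0$, then $D$ takes negative values. If $\Delta\ge0$, $\delta>0$ and $\Delta+|w_{11}|>0$, then $D\ge0$, with equality only for multiples of the $e_n$.
\end{lemma}

\begin{proof}
Let $\psi$ have finite support. By the symmetries of the two arrays,
\begin{equation}\label{half}
 \tfrac12D=\sum_{k\ge1}(w_{00}-2w_{k0})b_{k0}-2\sum_{k,l\ge1}w_{kl}b_{kl}.
\end{equation}
The function $E_k(\alpha)=b_{k0}+2\sum_{l\ge1}b_{kl}\cos l\alpha$ is the even part of (\ref{pos}), so it is non-negative. Choose $\alpha_*\in\{0,\pi\}$ with $|w_{11}|\cos\alpha_*=-w_{11}$, and put
\[
 f_k(\alpha)=w_{00}-w_{k0}-w_k(\alpha)-2\big(w_{k1}+|w_{11}|\cos k\alpha_*\big)\cos\alpha .
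\]
Then
\begin{align*}
 \int E_kf_k\frac{d\alpha}{2\pi}&=(w_{00}-2w_{k0})b_{k0}-2\sum_{l\ge1}w_{kl}b_{kl}-2\big(w_{k1}+|w_{11}|\cos k\alpha_*\big)b_{k1},\\
 |w_{11}|E_1(\alpha_*)&=|w_{11}|b_{10}-2w_{11}b_{11}+2|w_{11}|\sum_{l\ge2}b_{1l}\cos l\alpha_* .
\end{align*}
Sum the first line over $k\ge2$ and add the second. The terms with $\alpha_*$ cancel because $b_{k1}=b_{1k}$. Comparison with (\ref{half}) gives the identity
\begin{equation}\label{cert}
 \tfrac12D=\Delta\,b_{10}+|w_{11}|E_1(\alpha_*)+\sum_{k\ge2}\int E_kf_k\frac{d\alpha}{2\pi}.
\end{equation}
Since $w_k\ge0$, we have $|w_{k1}|\le w_{k0}$, and so $f_k\ge\delta$. This proves (\ref{deficit}) for finite support. It extends to all $\psi$ by continuity, as $2\sum_{k\ge1}b_{k0}=\|\psi\|^4-\sum_np_n^2$.

For $\psi=e_0+t(e_1\pm e_{-1})$, with the sign of $w_{11}$, formula (\ref{half}) gives $D=4\Delta t^2+O(t^4)$. This settles the case $\Delta<0$.

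Finally suppose $\Delta\ge0$, $\delta>0$ and $D=0$. Then $b_{k0}=\sum_np_np_{n+k}=0$ for $k\ge2$, so $\psi$ is supported on two adjacent indices. Now (\ref{cert}) reads $0=(\Delta+|w_{11}|)b_{10}$, and one of the two coefficients vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By homogeneity we may replace $g$ by $r$ and apply Lemma \ref{l2} to $w=B_r$. The function in the theorem is $g_0^4F$, where
\begin{align*}
 F&=w_{00}-2w_{10}-w_{11}=1-5r_1^2+2r_1^4-2r_1^2r_2+\sum_{n\ge2}F_n,\\
 F_n&=2r_n^2\,(r_n^2-2r_{n-1}^2-r_{n-1}r_{n+1}).
\end{align*}
Note that $\Delta\le F$, with equality if $w_{11}\ge0$.

\emph{Step 1: $\delta>0$ for $\lambda\le2/3$.} Lemma \ref{l1}(iii) gives $\sum_{n\ge2}|r_n|<0.1613$ and $\sum_{n\ge2}r_n^2<0.0052$. Therefore
\begin{equation}\label{west}
 w_{00}\ge1,\qquad w_{10}\le2r_1^2+0.003,\qquad|w_{11}-r_1^2(1+2r_2)|\le0.0002 ,
\end{equation}
and $2|w_{11}|<0.563$. By (\ref{pos}), $w_{k0}\le\max w_k\le a_k^2$ with $a_k=\sum_n|r_nr_{n+k}|$.

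For $k\ge3$ each product in $a_k$ has a factor at most $1/16$. Hence $a_k\le\frac18\sum_n|r_n|<0.291$ and $3w_{k0}+\max w_k<0.34$. For $k=2$,
\[
 a_2\le\tfrac14+2\big(\tfrac1{16}+\tfrac1{72}+\tfrac{0.1613}{64}\big)<0.408,\qquad
 w_{20}\le\tfrac1{16}+2\big(\tfrac1{256}+\tfrac{0.2552}{1296}\big)<0.071,
\]
so $3w_{20}+\max w_2<0.38$. Thus $\delta>0.05$.

\emph{Step 2: $\Delta>0$ for $\lambda\le1/2$.} By (\ref{west}) and $r_1<0.411$ we have $\Delta\ge0.99-5.125\,r_1^2>0$.

\emph{Step 3: on $[1/2,2/3]$, $\Delta=F$ and $F$ decreases strictly.} Here $r_1\ge\gamma_1\ge1/e$, so $w_{11}>0$ by (\ref{west}). Also $r_1/\lambda\ge\frac32e^{-3/4}>0.708$ and $\nu<0.194$. Lemma \ref{l1}(iv) gives
\[
 2\lambda\,dr_1/d\lambda>0.41,\qquad2\lambda\,|dr_n/d\lambda|<0.71\quad(n\ge2).
\]
Regard $F$ as a function of $r_1,r_2,\dots$. Then
\[
 \partial F/\partial r_1=-10r_1+8r_1^3-4r_1r_2-8r_1r_2^2-2r_2^2r_3<-3.1 .
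\]
In $\sum_{j\ge2}|\partial F/\partial r_j|$, the term $-2r_1^2r_2$ contributes at most $1/2$. The term $F_2$ contributes at most
\[
 8|r_2|^3+8r_1^2|r_2|+4r_1|r_2r_3|+2r_1r_2^2<0.135 ,
\]
and each $F_n$ with $n\ge3$ at most $32|r_n|/16^2$. Since $\sum_{n\ge3}|r_n|<0.1$, the total is below $0.65$. These bounds also justify termwise differentiation, and
\[
 2\lambda\,dF/d\lambda<-3.1\cdot0.41+0.65\cdot0.71<0 .
\]

\emph{Step 4: $F<0$ for $\lambda\ge2/3$.} Now $\varepsilon_0<0.0116<\gamma_2$, so $r_2>0$. Since $e^{-3/2}\le r_1^2\le1$,
\[
 1-5r_1^2+2r_1^4-2r_1^2r_2\le1-5e^{-3/2}+2e^{-3}<-0.016 .
\]
To bound $F_n$, consider $X=c_n^2-2c_{n-1}^2-c_{n-1}c_{n+1}$ and put $y=\gamma_{n-1}/7$. If $y\ge\varepsilon_0$, then $c_{n-1}\ge6y$, $|c_n|\le8y$ and $c_{n+1}\ge-y$, so $X\le(64-66)y^2<0$. If $y<\varepsilon_0$, then $|c_n|,|c_{n+1}|\le8\varepsilon_0$, so $X\le c_n^2+c_{n+1}^2/8\le72\varepsilon_0^2$. Parseval's identity gives $\sum_{n\in\Z}c_n^2\le\sqrt{\pi\lambda}$. Hence
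\[
 \sum_{n\ge2}F_n\le\frac{72\,\varepsilon_0^2\sqrt{\pi\lambda}}{(1-\varepsilon_0)^4}
 \le\frac{72}{0.9884^4}\,\frac{e^{-2s}\sqrt{\pi\lambda}}{\pi s}<0.015 ,
\]
because the last expression is largest at $\lambda=2/3$.

So $F$ has a single zero $\lambda_c\in(1/2,2/3)$, and $\Delta\ge0$ exactly for $\lambda\le\lambda_c$. In this range $\delta>0$ and $\Delta+|w_{11}|>0$. Lemma \ref{l2} completes the proof.
\end{proof}

We turn to the other moments and to the entropy. The quantity $d(\psi)=1-\sum_np_n^2$ vanishes on a unit vector exactly when it is a momentum eigenstate.

\begin{theorem}\label{t2}
\begin{enumerate}
\item[(a)] If $\lambda\le1/10$ and $1<q\le2$, then for all unit vectors $\psi$
\begin{align}
 M_q(\psi)&\le\Big(1-\frac{d(\psi)}{20}\Big)^{q-1}\sum_n|g_n|^{2q},\label{mq}\\
 S(\psi)&\ge-\sum_ng_n^2\log g_n^2+\frac{d(\psi)}{20}.\label{wehrl}
\end{align}
\item[(b)] If $q\ge2$ and $\lambda\le1/(10\sqrt q)$, then (\ref{main}) holds, with equality only for momentum eigenstates.
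\item[(c)] Fix $c>0$ and let $q$ be sufficiently large. If $c<1/\sqrt2$, then (\ref{main}) holds for all $\lambda\le c/\sqrt q$. If $c>1/\sqrt2$, it fails for $\lambda=c/\sqrt q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again we replace $g$ by $r$, and we put $C=\sum_n|r_n|^{2q}>1$.

(a) We first apply Lemma \ref{l2} to the auxiliary vacuum $h_n=|r_n|^{q/2}$. By Lemma \ref{l1}(ii), $h_0=1$ and $h_n\le1/(3|n|)$ for $n\neq0$. For $w=B_h$ this gives $1\le w_{00}=C<1.03$ and
\[
 w_{10}\le\frac29+\frac2{81}\sum_{n\ge1}\frac1{n^2(n+1)^2}<0.23,\qquad
 w_{11}\le\frac19+\frac1{27}+\frac2{81}\sum_{n\ge2}\frac1{n^2(n^2-1)}<0.151 .
\]
Let $k\ge2$. The two products $h_nh_{n+k}$ containing $h_0$ are at most $1/6$. The others are at most $1/9$, and their sum is at most $2(H_k+H_{k-1})/9k\le5/18$, where $H_k$ is the harmonic number. Therefore $\max w_k\le(11/18)^2$ and $w_{k0}\le1/18+5/162$. It follows that $\Delta>0.38$ and $\delta>0.06$, and (\ref{deficit}) yields
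\begin{equation}\label{aux}
 M_2(h,\psi)\le C\,(1-d(\psi)/20).
\end{equation}

Next we use Stein's interpolation of analytic families \cite{Ste}, varying the vacuum. Let $\psi$ have finite support. For $0\le\operatorname{Re}z\le1$ put $r_n(z)=\operatorname{sgn}(r_n)|r_n|^{q(1-z/2)}$.

On $\operatorname{Re}z=0$ we have $\|V_{r(z)}\psi\|_2^2=C$ by (\ref{basic}). On $\operatorname{Re}z=1$ we have $|r_n(z)|=h_n$. The sum (\ref{quartic}) can only increase when all coefficients are replaced by their moduli, and $d(\psi)$ does not change. So (\ref{aux}) gives $\|V_{r(z)}\psi\|_4^4\le C(1-d(\psi)/20)$ on this line.

At $z_0=2-2/q$ we have $r(z_0)=r$ and $(1-z_0)/2+z_0/4=1/2q$. The three lines theorem gives
\[
 M_q(r,\psi)\le C^{2-q}\,[C(1-d(\psi)/20)]^{q-1}.
\]
This is (\ref{mq}), which extends to all $\psi$ by (\ref{basic}). Since $|V_g\psi|\le1$, monotone convergence gives $S=\lim_{q\downarrow1}(1-M_q)/(q-1)$, and (\ref{wehrl}) follows.

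(b) Put $\beta=\lambda/(1-\lambda)$, so that $|r_n|\le\beta/n^2$ for $n\ne0$. Let $\kappa$ satisfy $(2q-1)\beta^2\le\kappa<1$. After a shift of momentum we may assume $p_0=\max_np_n=1-\eta$. Inequality (\ref{sob}) gives, for each $m$,
\begin{equation}\label{slice}
 \|V_r\psi(m,\cdot)\|_{2q}^2\le p_m+\kappa\sum_{n\ne0}\frac{p_{m+n}}{n^2}\le1-(1-\kappa)\eta .
\end{equation}
The middle expression sums over $m$ to $1+\kappa\pi^2/3$. Hence
\begin{equation}\label{far}
 M_q(r,\psi)\le(1+\kappa\pi^2/3)\,(1-(1-\kappa)\eta)^{q-1}.
\end{equation}

For small $\eta$ we need a second estimate. Write $V_r\psi=a+U$, where $a=\psi_0r_me^{-im\alpha}$ and $U=V_r(\psi-\psi_0e_0)$. Then $|U|\le\|r\|\sqrt\eta$ and $\|U\|_2^2=\|r\|^2\eta$. Taylor's formula gives
\[
 |a+U|^{2q}\le|a|^{2q}+2q|a|^{2q-2}\operatorname{Re}(\bar aU)+q(2q-1)(|a|+|U|)^{2q-2}|U|^2 .
\]
The middle term integrates to zero over $\alpha$, since $U(m,\cdot)$ has no component along $e^{-im\alpha}$. Using this bound for $m\ne0$ and (\ref{slice}) for $m=0$, we obtain
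\begin{equation}\label{near}
 M_q(r,\psi)-C\le(1-(1-\kappa)\eta)^q-1+q(2q-1)(\beta+\|r\|\sqrt\eta)^{2q-2}\|r\|^2\eta .
\end{equation}

Under the hypotheses of (b) we may take $\kappa=1/40$, and we have $\beta<0.077$ and $\|r\|^2<1.013$. If $\eta\ge0.1$, the right side of (\ref{far}) is below $1.083\cdot0.9025<1<C$. If $\eta\le0.1$, then $\beta+\|r\|\sqrt\eta<0.4$. The factor $q(2q-1)\,0.4^{2q-2}$ is at most $0.96$, its value at $q=2$. So the right side of (\ref{near}) is at most $-1.85\eta+0.98\eta$, which is negative unless $\eta=0$.

(c) If $c<1/\sqrt2$, a fixed $\kappa<1$ serves for all large $q$, while $\beta\to0$ and $\|r\|\to1$ uniformly. For $\eta\ge1/4$ the right side of (\ref{far}) tends to zero. For $\eta\le1/4$ the right side of (\ref{near}) is at most $[\kappa-1+2q(2q-1)\,0.6^{2q-2}]\eta$, and the bracket is eventually negative.

For the converse take $\psi=e_0+t(e_1+e_{-1})$. For $m\ne0$, $\|V_r\psi(m,\cdot)\|_{2q}\ge|r_m|$, because $r_m$ is one of the Fourier coefficients of this function. Also $V_r\psi(0,\alpha)=1+2tr_1\cos\alpha$. Therefore
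\[
 M_q(r,\psi)-C\|\psi\|^{2q}\ge2q\,[(2q-1)r_1^2-C]\,t^2+O(t^4).
\]
For $\lambda=c/\sqrt q$ the bracket tends to $2c^2-1$ by Lemma \ref{l1}(ii).
\end{proof}

Next come the overlaps. By the Weyl relations it is enough to consider $A(m,\alpha)=\langle m,\alpha|0,0\rangle$. The following theorem answers in the negative the question of non-orthogonality left open in \cite{CLT1,CLT2}. For the wrapped Gaussian, antipodal zeros were described in \cite{FKM,Fab}.

\begin{theorem}\label{t3}
Let $\lambda>0$. Then $A(m,\pi)=0$ for every odd $m$. For all sufficiently large $|m|$, the function $A(m,\cdot)$ has at least $|m|$ zeros on the circle.
\end{theorem}

\begin{proof}
We have $A(m,\alpha)=\int e^{-im\varphi}g(\varphi)g(\varphi-\alpha)\,d\varphi$. For $\alpha=\pi$ the product $g(\varphi)g(\varphi-\alpha)$ has period $\pi$, so its odd coefficients vanish.

For general $\alpha$ the product is symmetric about $\alpha/2$, so $e^{im\alpha/2}A$ is real. The derivative of the product jumps by $2\pi\lambda g(\pi)g(\pi-\alpha)$ at each of the points $\pi$ and $\pi+\alpha$. The rest of its second derivative has variation bounded uniformly in $\alpha$. Hence, uniformly for $0\le\alpha\le2\pi$,
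\begin{equation}\label{asym}
 e^{im\alpha/2}A(m,\alpha)=(-1)^{m+1}\frac{4\pi\lambda\,g(\pi)g(\pi-\alpha)}{m^2}\cos\frac{m\alpha}2+O(|m|^{-3}).
\end{equation}
As $g\ge g(\pi)>0$, the sign alternates at the points $2\pi j/|m|$, $j=0,\dots,|m|$, once $|m|$ is large.
\end{proof}

The decay in (\ref{asym}) also excludes a literal version of Lieb's theorem.

\begin{theorem}\label{t4}
For every $\lambda>0$, the coherent states are not stationary points on the unit sphere, either of $S$ or of any $M_q$ with $q>1$. In particular they never minimize the Wehrl entropy.
\end{theorem}

\begin{proof}
By covariance it suffices to consider $\psi=g$, for which $V_g\psi=A$. Stationarity of $M_q$ would mean
\[
 M_q(g)\,g(\varphi)=\sum_me^{im\varphi}\int(|A|^{2q-2}A)(m,\alpha)\,g(\varphi-\alpha)\frac{d\alpha}{2\pi}.
\]
Each integral is the convolution of a bounded function with a Lipschitz function, so it is of class $C^1$. By (\ref{asym}) the $m$-th term has $C^1$ norm $O(|m|^{3-4q})$, which is summable for $q>1$. So $g$ would be $C^1$, whereas $g'$ jumps at $\pi$.

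For the entropy, integration by parts shows that $n^2|g_n|$ has a positive limit. This and (\ref{asym}) allow us to differentiate $S$ in the direction $e_n$ under the integral sign. Stationarity would make
\[
 L_n=\operatorname{Re}\int\overline{V_ge_n}\;A\log|A|^2\,d\mu
\]
a constant multiple of $g_n$. By (\ref{asym}), $A\log|A|^2=-2A\log(1+m^2)+O((1+m^2)^{-1})$. Since $V_ge_n=g_{n-m}e^{i(n-m)\alpha}$, we obtain
\[
 L_n=-2g_n\sum_mg_{n-m}^2\log(1+m^2)+O(n^{-2}).
\]
The sum is at least $g_0^2\log(1+n^2)$, so $L_n/g_n\to-\infty$, a contradiction.
\end{proof}

\section{Comparison with the wrapped coherent states}

The wrapped Gaussian $\theta(\varphi)=\sqrt\lambda\sum_jG(\varphi+2\pi j)$ has the coefficients $\gamma_n=x^{n^2}$, where $x=e^{-1/2\lambda}$. It may serve as a vacuum over $\Z\times S^1$, as in \cite{Fab}. Over $\R\times S^1$, as in \cite{GdO,KRP}, it leads to the probability density
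\[
 \mathcal Q_\psi(y,\alpha)=\frac1{\sqrt{\pi\lambda}}\Big|\sum_n\psi_ne^{-(n-y)^2/2\lambda}e^{in\alpha}\Big|^2
\]
with respect to $dy\,d\alpha/2\pi$. Up to scaling, $\int\mathcal Q_\psi^2$ is the lowest Landau level Hamiltonian on a strip studied in \cite{GST}. Put
\[
 \Theta_N=\sum_{j\equiv N\ (\mathrm{mod}\ 2)}x^{j^2}=\sqrt{\frac{\pi\lambda}2}\sum_{j\in\Z}(-1)^{Nj}e^{-\pi^2\lambda j^2/2},
\]
where the second form follows by Poisson summation.

\begin{theorem}\label{t5}
\begin{enumerate}
\item[(a)] Over $\Z\times S^1$, the momentum eigenstates maximize $M_2(\theta,\cdot)$ among unit vectors if and only if $(1-x^2)\Theta_0\ge2x\Theta_1$.
\item[(b)] Over $\R\times S^1$, the bound $\int\mathcal Q_\psi^2\le(2\pi\lambda)^{-1/2}$ holds for all unit vectors if and only if
\[
 \lambda\le\frac1{2\log(1+\sqrt2)}.
\]
\item[(c)] If $\lambda\le1/2$, then $-\int\mathcal Q_\psi\log\mathcal Q_\psi\ge\frac12\log(\pi e\lambda)$ for all unit vectors.
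\end{enumerate}
In each of these ranges the optimal states are exactly the momentum eigenstates.
\end{theorem}

\begin{proof}
Expanding the fourth power, we find that Lemma \ref{l2} applies with $w_{kl}=\Theta_{k+l}\,x^{k^2+l^2}$ in (a) and with $w_{kl}=(2\pi\lambda)^{-1/2}x^{k^2+l^2}$ in (b). Since $\Theta_1\le\Theta_0$, in both cases $x\le1/2$ implies
\[
 \delta/w_{00}\ge1-2x^2-x^4\Big(3+\sum_lx^{l^2}\Big)>0.17 .
\]
In (b), $\Delta/w_{00}=1-2x-x^2$, which is non-negative exactly for $x\le\sqrt2-1$.

In (a), $\Delta/w_{00}=1-x^2-2x\Theta_1/\Theta_0$. Jacobi's triple product gives
\[
 \Theta_1/\Theta_0=\prod_{j\ge1}\tanh^2\big((2j-1)\pi^2\lambda/4\big),
\]
so $\Delta/w_{00}$ decreases with $\lambda$. At $x=1/2$ we have $\Theta_0<1.13$ and $\Theta_1>1$, so $\Delta<0$. Thus $\Delta\ge0$ implies $x<1/2$, and Lemma \ref{l2} gives (a) and (b).

For (c) we follow E. Carlen's idea \cite{Car} of bounding the Wehrl entropy by logarithmic Sobolev inequalities. Let $(n,y)$ have the joint law $(\pi\lambda)^{-1/2}p_ne^{-(n-y)^2/\lambda}$. Denote by $\rho$ the density of $y$, and by $\bar n(y)$ and $v(y)$ the conditional mean and variance of $n$. Put $\bar v=\int v\rho\,dy$.

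Write $\mathcal Q_\psi=\rho(y)|f_y(\alpha)|^2$, where $f_y$ is the series defining $\mathcal Q_\psi$, normalized to $\|f_y\|_2=1$. Since $\big||f_y|'\big|\le|f_y'-i\bar nf_y|$, inequality (\ref{lsi}) gives
\[
 \int|f_y|^2\log|f_y|^2\frac{d\alpha}{2\pi}\le2v(y).
\]
Next, $\rho'/\rho=2(\bar n-y)/\lambda$, and $(n-y)^2$ has mean $\lambda/2$. Hence the Fisher information is $J=\int\rho'^2/\rho=(2/\lambda)(1-2\bar v/\lambda)$. Stam's inequality \cite{Sta} states that $-\int\rho\log\rho\ge\frac12\log(2\pi e/J)$. Together these give
\[
 -\int\mathcal Q_\psi\log\mathcal Q_\psi\ge\tfrac12\log(\pi e\lambda)-\tfrac12\log(1-2\bar v/\lambda)-2\bar v .
\]
For $\lambda\le1/2$ the last two terms have a positive sum unless $\bar v=0$. This happens only for momentum eigenstates, and they give equality.
\end{proof}

Finally, comparison with $\theta$ controls the truncated Gaussian beyond the critical radius.

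\begin{theorem}\label{t6}
Let $K(\lambda)=\sup_{\|\psi\|=1}M_2(g,\psi)$. Then
\[
 K(\lambda)\le\frac12\left(\frac{\sum_{j\in\Z}e^{-\pi^2\lambda j^2/2}}{\erf(\pi\sqrt\lambda)}\right)^2,
\]
and $K(\lambda)$ tends to Lieb's constant $1/2$ as $\lambda\to\infty$. On the unit circle, $0.489<K(1)<0.515$.
\end{theorem}

\begin{proof}
Squaring $V_\theta\psi$ and using Parseval's identity gives
\begin{equation}\label{rank}
 M_2(\theta,\psi)=\sum_N\Theta_N\Big|\sum_n\psi_n\psi_{N-n}\,x^{(2n-N)^2/2}\Big|^2\le\Theta_0^2\|\psi\|^4 ,
\end{equation}
where the last step is the Cauchy--Schwarz inequality. For any $f\in L^2(S^1)$ we have $\sum_m|\int e^{-im\varphi}f\,d\varphi|^4=2\pi\int|f*f|^2d\varphi$. Since $0\le\sqrt\lambda\,u\le\theta$ pointwise, it follows that $M_2(\sqrt\lambda\,u,\psi)\le M_2(\theta,|\psi|)$, with the modulus taken pointwise in $\varphi$. Dividing by $\|\sqrt\lambda\,u\|^4=\pi\lambda\erf^2(\pi\sqrt\lambda)$ gives the upper bound.

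For the lower bound, (\ref{rank}) gives $M_2(\theta,\theta)=\Theta_0^4+\Theta_1^4$, while $\|\theta\|^4=\Theta_0^2+\Theta_1^2$. So $\|V_\theta\theta\|_4\ge2^{-1/4}\|\theta\|^2$. Take $\psi=\theta/\|\theta\|$, and apply (\ref{basic}) to the difference of the two vacua. With $t_j=(2j-1)\pi$ we get
\[
 K(\lambda)^{1/4}\ge2^{-1/4}-\frac{\|\theta-\sqrt\lambda\,u\|}{\|\sqrt\lambda\,u\|}
 \ge2^{-1/4}-\frac2{\|u\|}\sum_{j\ge1}\Big(\frac{e^{-\lambda t_j^2}}{2\lambda t_j}\Big)^{1/2}.
\]
The subtracted term tends to zero as $\lambda\to\infty$, and it is below $0.0044$ at $\lambda=1$.
\end{proof}

\section{Conclusion}

The resolution of unity on the circle has been extended to the sharp inequalities (\ref{main}) and (\ref{wehrl}). On small circles the states best localized in phase space are the momentum eigenstates, and for the second moment the end of this regime is known exactly. The truncated Gaussian coherent states are optimal on no circle, and they contain orthogonal pairs.

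Two questions remain open. One is the exact critical radius for the entropy and for a fixed $q\ne2$. The other is the optimum beyond the critical radius, where the unit circle lies and where we have only the bounds of Theorem \ref{t6}.

\end{document}
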